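# Sharp rates for the reaction–diffusion approximation of nonlocal interactions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii and Tanaka proved that the equation $u_t=D\Delta u+f(u,K*u)$ with a radial kernel $K\in L^1(\mathbb R^n)$ can be approximated by reaction–diffusion systems. They obtained explicit parameters and rates only for $n\le3$ and for exponentially decaying kernels with some regularity. We give explicit parameters and an error bound for every radial finite measure in every dimension. For kernels of smoothness $s\ge0$ with mild decay, $N$ auxiliary species give error $O(N^{-s-2})$. We prove that this order is optimal, even among systems with arbitrary nonlinear coupling and cross-diffusion. Activator–inhibitor pairs attain the same rate with polynomially bounded coefficients and a polynomially small relaxation time. If the auxiliary species may drift, radial symmetry is not needed.

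## 1. Introduction

### 1.1 Setting

Fix $n\ge1$ and $D,T,L>0$. Let $f:\mathbb R^2\to\mathbb R$ satisfy $f(0,0)=0$ and
$$|f(u,v)-f(u',v')|\le L(|u-u'|+|v-v'|).$$

A *kernel* is a finite real Borel measure $K$ on $\mathbb R^n$. It is *radial* if it is $O(n)$-invariant. We write $\|K\|$ for its total variation, which is the $L^1$ norm when $K$ is a function, and $K_{[R]}$ for its image under $x\mapsto Rx$. We put $\widehat K(\xi)=\int e^{-ix\cdot\xi}dK(x)$, and for radial $K$ we regard $\widehat K$ as a function of $\rho=|\xi|$. The heat kernel $H_t$ is defined by $\widehat H_t=e^{-t|\xi|^2}$, so $H_0$ is the Dirac mass.

We approximate
$$u_t=D\Delta u+f(u,K*u),\qquad u(0)=u_0,\tag{NP}$$
by local systems with relaxation time $\delta>0$:
$$\begin{aligned}
\tilde u_t&=D\Delta\tilde u+f\Big(\tilde u,\sum_j\alpha_j\cdot V_j\Big),&\tilde u(0)&=u_0,\\
\delta\,\partial_tV_j&=\mathcal L_jV_j+\tilde u\,\mathbf e_1,&V_j(0)&=G_j*u_0 .
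\end{aligned}\tag{RD}$$
Each $V_j$ has one or two scalar components, called *species*. Here $\mathbf e_1$ is the first coordinate vector, and $G_j$ is the integrable solution of $-\mathcal L_jG_j=H_0\mathbf e_1$. We use three types of operator, each with a parameter $d>0$.

- **Type I:** $\mathcal Lv=d\Delta v-v$.
- **Type II** (an activator–inhibitor pair, with $0<\tau\le1$):
$$\mathcal L(v,w)=\big(d\Delta v+(3-4\tau^2)v-4(1-\tau^2)w,\ \ 4(d\Delta w+v-w)\big).$$
- **Type III:** $\mathcal Lv=d\Delta v-b\cdot\nabla v-v$, with $b\in\mathbb R^n$.

Type I gives exactly the system of [IT1]. The *effective kernel* of (RD) is $\tilde K=\sum_j\alpha_j\cdot G_j$.

For bounded continuous $u_0\in L^p$, both problems have unique global mild solutions, by the usual contraction argument. The *error* $\mathcal E$ is the least number such that
$$\|\tilde u(t)-u(t)\|_p\le\mathcal E\|u_0\|_p,\qquad
\|V_j(t)-G_j*u(t)\|_p\le\mathcal E\,\|G_j\|\,\|u_0\|_p$$
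for all $1\le p\le\infty$, all such $u_0$, all $t\le T$ and all $j$. For types I and III, $\|G_j\|=1$.

### 1.2 Previous results

Ninomiya, Tanaka and Yamamoto [NTY1, NTY2] introduced this approximation in dimension one.

The main theorem of Ishii and Tanaka [IT1] states that for each radial $K\in L^1(\mathbb R^n)$ and each $\varepsilon>0$, some type I system has $\mathcal E\le C_1\delta+C_3\varepsilon$. The proof uses Wiener's Tauberian theorem and gives neither the parameters nor the number $N$ of species. Its constant $C_1$ contains the factor $\exp(LT\sum_j|\alpha_j|)$.

For $n\le3$, [IT1] also gives explicit parameters, with $d_j=j^{-2}$. Its hypotheses imply that $K=J(|x|)$, where
$$J(r)=Y(r)\ \ (n=1),\qquad J(r)=\int_0^\infty Y(r\cosh t)\,dt\ \ (n=2),\qquad J(r)=\frac{Y(r)}r\ \ (n=3),\tag{1}$$
with $Y(r)=e^{-r}h(e^{-r})$ and $h\in C[0,1]$. The rates stated there are $O(N^{-1}\log N)$ for Lipschitz $h$ and $O(N^{-m})$ for $h\in C^m[0,1]$.

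In all dimensions, density of the Green functions among radial kernels is also known in Sobolev spaces [IT2] and for gradients in $L^1$ [IMT]. Both papers point out that their theorems give no rate. I know of no earlier general rate for $n\ge4$, and of no lower bound.

### 1.3 New results

The first theorem is a constructive and quantitative form of the main theorem of [IT1], for the same system and a larger class of kernels.

**Theorem 1.** Let $K$ be any radial kernel, $R\ge1$ and $N\ge1$. Take the type I system with
$$d_j=R^2/j^2,\qquad\alpha_j=2a_j/j\qquad(1\le j\le N).$$
Here $a_j$ is given by formula (4) below, with $\kappa$ the image of $K|_{\{|x|\le R\}}$ under $x\mapsto x_1/R$. Then for $\delta\le c\,6^{-N}$,
$$\mathcal E\le C\Big(\frac{R^2}{N^2}+|K|(\{|x|>R\})+6^N\delta\Big).$$
The constants $c,C>0$ depend only on $n,D,L,T,\|K\|$.

Smoother kernels give higher rates. For $s\ge0$ let $k=\lfloor s\rfloor+1$, let $\Delta_h^k$ be the $k$-th difference with step $h$, and put
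$$\|K\|_{(s)}=\|K\|+\sup_{h\ne0}|h|^{-s}\|\Delta_h^kK\|.$$
For $s>0$ this is the norm of $B^s_{1,\infty}$. Also $\|K\|_{(0)}\le3\|K\|$.

For $a>0$, write $K\in\mathcal K(s,a)$ if $K=\sum_{\ell\in\mathbb Z}(K^\ell)_{[2^\ell]}$, where the $K^\ell$ are radial kernels supported in $\{|x|\le1\}$ and, for some $\beta>0$,
$$\|K^\ell\|_{(s)}\le C2^{-a\ell}\quad(\ell\ge0),\qquad\|K^\ell\|_{(s)}\le C2^{-\beta|\ell|}\quad(\ell<0).$$
This class contains every compactly supported radial $K$ with $\|K\|_{(s)}<\infty$. It also allows algebraic tails and a singularity at the origin.

**Theorem 2.** Let $K\in\mathcal K(s,a)$, $0\le\theta\le2$ and $\theta<a$. There are $c,C,q>0$ such that for every $N\ge1$ the following explicit systems exist. Each has at most $N$ auxiliary species and satisfies $\|K-\tilde K\|\le CN^{-s}$.

1. A type I system with $\mathcal E\le C(N^{-s-\theta}+2^N\delta)$ for $\delta\le c2^{-N}$.
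2. A type II system with $\mathcal E\le C(N^{-s-\theta}+N^q\delta)$ for $\delta\le cN^{-q}$. All of $|\alpha_j|$, $d_j^{\pm1}$ and $\tau_j^{-1}$ are at most $CN^q$.

In particular, the rate is $N^{-s-2}$ when $a>2$.

The table compares the rates for the solutions. The class memberships are checked in §5.

| Kernel | [IT1] | Theorem 2 |
|---|---|---|
| radial, with a finite moment of order $a>2$ | no rate | $N^{-2}$, all $n$ |
| indicator of a ball | no rate | $N^{-3}$, all $n$ |
| $(1-\lvert x\rvert)_+$, and the Mexican hat of [IT1] | $N^{-1}\log N$, $n=1,3$ | $N^{-4}$, all $n$ |
| (1) with $h\in C^m$ | $N^{-m}$ | $N^{-m-2}$ |

For the lower bound we allow any system
$$U_t=\mathbf D\Delta U+F(U),\qquad U(0)=W*u_0,\qquad U=(U_0,\dots,U_N),\tag{2}$$
with the following properties.

- $\mathbf D$ is a nonnegative diagonal matrix, or any real matrix with spectrum in $\{\operatorname{Re}z>0\}$.
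- $F$ is Lipschitz and differentiable at $0$, with $F(0)=0$.
- $W$ is a vector of kernels with $\widehat W_i=P_i(|\xi|^2)/P(|\xi|^2)$. Here $P_i,P$ are real polynomials of degree at most $N$, and $P$ has no zero in $[0,\infty)$.

No bound is placed on any coefficient. If $f$ is differentiable at $0$, this class includes all systems of types I and II with $N$ species, for every $\delta$.

Let $K_s=(1-|x|^2)^{s-1}\mathbf 1_{\{|x|<1\}}$ for $s>0$, and let $K_0$ be surface measure on the unit sphere. Then $K_s\in\mathcal K(s,a)$ for every $a$.

**Theorem 3.** Let $K=K_s$ with $s\ge0$.

1. Suppose $f$ is differentiable at $0$ and $f_v(0,0)\ne0$. There is $c=c(n,s,D,T,f)>0$ such that for every $N\ge1$, every system (2), and $p\in\{1,\infty\}$,
$$\sup_{0\ne u_0\in C_c^\infty}\ \sup_{t\le T}\frac{\|U_0(t)-u(t)\|_p}{\|u_0\|_p}\ge cN^{-s-2}.$$
2. Every system of type I or II with at most $N$ species has $\|K_s-\tilde K\|\ge cN^{-s}$. Every type I system, with any number of species, has
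$$\|K_s-\tilde K\|\ge c\Big(\log\big(2+\textstyle\sum_j|\alpha_j|\big)\Big)^{-s}.$$
Here $c=c(n,s)>0$.

Thus, for $K_s$ and such $f$, the least number of species giving accuracy $\varepsilon$ has exact order $\varepsilon^{-1/(s+2)}$ in every dimension. For $s>0$, part 2 also shows that type I needs exponentially large weights to reach kernel accuracy $O(N^{-s})$. Type II reaches it with polynomial weights.

**Theorem 4.** Let $K$ be any kernel, with no symmetry assumption. Let $R\ge1$ and $M\in\mathbb N$. There is an explicit type III system with at most $2nM(2M+1)^{n-1}$ species such that for $\delta\le c6^{-M}$,
$$\mathcal E\le C\Big(\frac{R^2}{M^2}+|K|(\{|x|>R\})+6^M\delta\Big).$$
The constants depend only on $n,D,L,T,\|K\|$.

We do not claim optimality for Theorem 4, for the case $a\le2$ of Theorem 2, or for the factors multiplying $\delta$.

**Sources of ideas.** The choice $d_j=j^{-2}$ and polynomial approximation in $e^{-x}$ follow [IT1] and its predecessors. Rational symbols were used to localize nonlocal equations by Laing and Troy [LT]. The damped Fourier series in Lemma 10(b) is a device from numerical Laplace inversion [DA]. That a fast drifting species produces an asymmetric kernel was observed in dimension one in [SABS]. We also use the classical band-limited proof of Jackson's inequality and de la Vallée Poussin's alternation argument.

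## 2. Fourier estimates

**Lemma 5.** If $|\partial^\nu m(\xi)|\le\varepsilon(1+|\xi|)^{-1-|\nu|}$ for all multi-indices with $|\nu|\le n+1$, then $m=\widehat E$ with $E\in L^1$ and $\|E\|\le C_n\varepsilon$.

*Proof.* Write $m=\sum_{l\ge0}m_l$ using a smooth dyadic partition of unity. The function $m_l(2^l\cdot)$ is supported in a fixed ball and has $C^{n+1}$ norm at most $C\varepsilon2^{-l}$. Its inverse transform is therefore bounded by $C\varepsilon2^{-l}(1+|x|)^{-n-1}$. Dilating a symbol does not change the $L^1$ norm of its inverse transform. Now sum over $l$. ∎

The next lemma transfers estimates from the half-line to any dimension. For $w\in C^{n+2}[0,\infty)$ put
$$[w]=\max_{i\le n+2}\ \sup_{x\ge0}\,(1+x)^{n+3}|w^{(i)}(x)|.$$

**Lemma 6.** If $[w]<\infty$, then $m(\xi)=2\int_0^\infty w(x)\cos(x|\xi|)\,dx$ is the Fourier transform of some $E\in L^1(\mathbb R^n)$ with $\|E\|\le C_n[w]$.

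*Proof.* The function $\cos|\xi|$ is smooth on $\mathbb R^n$ and each of its derivatives is bounded. Hence $|\partial^\nu m|\le C[w]$ for $|\nu|\le n+1$.

For $k\le n+1$, the derivative $\partial_\rho^km$ is a linear combination of the integrals $\int_0^\infty x^kw(x)e^{\pm i\rho x}dx$. Integrate by parts $k+1$ times. The first $k$ boundary terms vanish because of the factor $x^k$, so $|\partial_\rho^km|\le C[w]\rho^{-k-1}$. By the chain rule, $|\partial^\nu m|\le C[w]|\xi|^{-1-|\nu|}$ for $|\xi|\ge1$. Apply Lemma 5. ∎

The error in the solution will be controlled by the weak norm
$$\|E\|_*=\int_0^T\|H_{Dt}*E\|\,dt\le T\|E\|.$$

**Lemma 7.** If $M>0$ and $\widehat E=0$ on $\{|\xi|\le M\}$, then $\|E\|_*\le CM^{-\theta}\|E\|$ for $0\le\theta\le2$.

*Proof.* By Lemma 5 there is $\Theta\in L^1$ with $\widehat\Theta=|\xi|^{-4}$ for $|\xi|\ge1$. Then
$$H_t*E=M^{-4}(\Delta^2H_t)*\Theta_{[1/M]}*E.$$
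Therefore $\|H_t*E\|\le C\min\{1,(M^2t)^{-2}\}\|E\|$. Integration gives $\|E\|_*\le C\min\{1,M^{-2}\}\|E\|$. ∎

## 3. From kernels to solutions

Let $S(t)$ be the convolution kernel of $e^{t\mathcal L}$ and put $\Gamma=\int_0^\infty\|S(t)\|\,dt$. When $\Gamma<\infty$, we have $G=\int_0^\infty S(t)\mathbf e_1\,dt$.

**Lemma 8.** For type III, and for type I with $b=0$,
$$G=\int_0^\infty e^{-t}H_{dt}(\cdot-bt)\,dt,\qquad\Gamma=\|G\|=1,\qquad d\|\Delta G\|\le2+C|b|d^{-1/2}.$$
For type II, with $\mu=d|\xi|^2$,
$$\widehat G=\frac{(1+\mu,\,1)}{\Pi_\tau(\mu)},\qquad\Pi_\tau(\mu)=(\mu-1)^2+4\tau^2\mu,\qquad\Gamma+\|G\|+d\|\Delta G\|\le C\tau^{-6n-11}.$$

*Proof.* For types I and III, $S(t)=e^{-t}H_{dt}(\cdot-bt)$. This gives $\Gamma=\|G\|=1$ and $\|\nabla G\|\le Cd^{-1/2}$. The equation $-\mathcal LG=H_0$ then bounds $\Delta G$.

For type II we may take $d=1$ by scaling. The symbol of $\mathcal L$ is
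$$X=\begin{pmatrix}3-4\tau^2-\mu&-4(1-\tau^2)\\4&-4-4\mu\end{pmatrix}.$$
Solving $-X\widehat G=\mathbf e_1$ gives the formula for $\widehat G$. Moreover,
$$1+\mu\le-\operatorname{tr}X\le5(1+\mu),\qquad\det X=4\Pi_\tau(\mu)\ge4\tau^2(1+\mu)^2.$$
Nonreal eigenvalues have real part $\operatorname{tr}X/2$. Real eigenvalues are at most $-\det X/|\operatorname{tr}X|$. In both cases the real parts are at most $-\tau^2(1+\mu)/2$. Schur triangularization gives
$$|e^{tX}|\le(1+t|X|)e^{-\tau^2(1+\mu)t/2}\le C\tau^{-2}e^{-\tau^2(1+\mu)t/4}.$$

By Duhamel's formula, $\partial_\xi^\nu e^{tX}$ is a finite sum of integrals over simplices $\{t_0+\dots+t_i=t\}$ with $i\le|\nu|$. Each integrand is a product of the $i+1$ factors $e^{t_lX}$ and $i$ derivatives of $X$, each of size $O(1+|\xi|)$. So for $t\ge1$ and $|\nu|\le n+1$,
$$|\partial_\xi^\nu e^{tX}|\le C\tau^{-2n-4}t^{n+1}(1+|\xi|)^{n+1}e^{-\tau^2(t+|\xi|^2)/4}.$$
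Lemma 5 yields $\|S(t)\|\le C\tau^{-4n-7}t^{n+1}e^{-\tau^2t/4}$ for $t\ge1$.

For $t\le1$ we have $\|S(t)\|\le C$, because $\mathcal L$ is a uniformly bounded perturbation of $\operatorname{diag}(\Delta,4\Delta)$. Integrating in $t$ bounds $\Gamma$, and hence $\|G\|$. The equation for $G$ bounds $\Delta G$. ∎

Define
$$\Lambda=\sum_j(1+|\alpha_j|)\,\Gamma_j\,(\|G_j\|+\|\Delta G_j\|).$$

**Proposition 9.** If $\|K\|,\|\tilde K\|\le B$ and $2L\delta\Lambda\le1$, then
$$\mathcal E\le C(\|K-\tilde K\|_*+\delta\Lambda),\qquad C=C(D,L,T,B).$$

*Proof.* Put $Z_j=V_j-G_j*\tilde u$. The reaction term in (RD) is
$$\tilde f=f\big(\tilde u,\ \tilde K*\tilde u+\textstyle\sum_j\alpha_j\cdot Z_j\big).$$
We have $Z_j(0)=0$ and, in the sense of distributions,
$$\partial_tZ_j=\delta^{-1}\mathcal L_jZ_j-\big(D(\Delta G_j)*\tilde u+G_j*\tilde f\big).$$
Duhamel's formula gives
$$\|Z_j(t)\|_p\le\delta\Gamma_j\sup_{t'\le t}\big(D\|\Delta G_j\|\,\|\tilde u(t')\|_p+\|G_j\|\,\|\tilde f(t')\|_p\big).$$

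Let $y(t)=\sup_{t'\le t}\|\tilde u(t')\|_p$ and $z(t)=\sum_j(1+|\alpha_j|)\sup_{t'\le t}\|Z_j(t')\|_p$. Then $\|\tilde f\|_p\le L((1+B)y+z)$, and so
$$z\le\delta\Lambda\big(Dy+L(1+B)y+Lz\big).$$
Absorbing the last term gives $z\le C\delta\Lambda y$, and hence $\|\tilde f\|_p\le Cy$. Gronwall's inequality for $\tilde u$ now gives
$$y(T)\le C\|u_0\|_p,\qquad z(T)\le C\delta\Lambda\|u_0\|_p.$$

Let $E=K-\tilde K$. Gronwall's inequality also gives $\|u(t)\|_p\le C\|u_0\|_p$. Convolve Duhamel's formula for $u$ with $E$ and integrate in time:
$$\int_0^T\|E*u(t)\|_p\,dt\le\|E\|_*\Big(\|u_0\|_p+\int_0^T\|f(u,K*u)\|_p\,dt\Big)\le C\|E\|_*\|u_0\|_p.$$
Finally,
$$\|(u-\tilde u)(t)\|_p\le L\int_0^t\big((1+B)\|u-\tilde u\|_p+\|E*u\|_p+z\big)\,dt'.$$
Gronwall's inequality gives the claim for $u-\tilde u$. The claim for $V_j$ follows from $V_j-G_j*u=Z_j+G_j*(\tilde u-u)$ and $\|G_j\|\ge|\widehat G_j(0)|\ge1$. ∎

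## 4. Exponential sums on the half-line

Fix real even functions $\phi\in C_c^\infty(-\frac16,\frac16)$ and $\chi\in C_c^\infty(-2,2)$, with $\phi=1$ on $[-\frac1{12},\frac1{12}]$ and $\chi=1$ on $[-\frac32,\frac32]$. For a finite real measure $\kappa$ on $[-1,1]$ put
$$\kappa_N(x)=\frac1{2\pi}\int\phi(\rho/N)\,\widehat\kappa(\rho)\,e^{i\rho x}\,d\rho.\tag{3}$$

Let $x(\vartheta)=-2\log\cos(\vartheta/2)$ for $|\vartheta|<\pi$, so that $\cos\vartheta=2e^{-x}-1$. The function $\psi(\vartheta)=e^{x(\vartheta)}(\chi\kappa_N)(x(\vartheta))$ is even and lies in $C_c^\infty(-\pi,\pi)$. Write its cosine series as $\sum_{k\ge0}\psi_k\cos k\vartheta$. With $T_k$ the Chebyshev polynomials, define $a_1,\dots,a_N$ by
$$\sum_{j=1}^Na_jy^j=y\sum_{k=0}^{N-1}\psi_kT_k(2y-1).\tag{4}$$

**Lemma 10.** Let $A>0$ and $N\ge1$.

(a) The coefficients (4) satisfy
$$\Big[\kappa_N-\sum_{j=1}^Na_je^{-jx}\Big]\le C_AN^{-A}\|\kappa\|,\qquad\sum_j|a_j|\le CN^2(3+\sqrt8)^N\|\kappa\|.$$

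(b) Put $\gamma=(A+n+3)\log(N+2)$ and $c_k=\frac1{2\pi}\int\chi(x)\kappa_N(x)e^{(\gamma-ik)x}dx$. Then $c_{-k}=\overline{c_k}$, $|c_k|\le CNe^{2\gamma}\|\kappa\|$, and
$$\Big[\kappa_N-\sum_{|k|<N}c_ke^{-(\gamma-ik)x}\Big]\le C_AN^{-A}\|\kappa\|.$$

*Proof.* Normalize $\|\kappa\|=1$. By (3), $|\kappa_N^{(i)}|\le CN^{i+1}$. Also $\kappa_N=\kappa*N\check\phi(N\cdot)$, where $\check\phi$ is a Schwartz function. The support of $1-\chi$ has distance at least $\frac12$ from $[-1,1]$, so $[(1-\chi)\kappa_N]\le C_AN^{-A}$. It therefore suffices to approximate $\chi\kappa_N$.

(a) For $k\ge N$,
$$\psi_k=\frac1{2\pi^2}\int\phi(\rho/N)\widehat\kappa(\rho)\int_{-\pi}^{\pi}e^{x(\vartheta)}\chi(x(\vartheta))\,e^{ik\left(\frac\rho kx(\vartheta)-\vartheta\right)}\,d\vartheta\,d\rho.$$
On the support of the integrand, $|\rho/k|\le\frac16$ and $|x'(\vartheta)|=\sqrt{e^{x}-1}<3$. So the phase $\frac\rho kx(\vartheta)-\vartheta$ has derivative of modulus at least $\frac12$, and its derivatives of each order are bounded uniformly in $\rho$ and $k$. Repeated integration by parts gives $|\psi_k|\le C_lNk^{-l}$ for every $l$.

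For $x\ge0$ we have $(\chi\kappa_N)(x)=\sum_{k\ge0}\psi_ke^{-x}T_k(2e^{-x}-1)$. Markov's inequality $\|T_k^{(i)}\|_{L^\infty[-1,1]}\le k^{2i}$ gives $[e^{-x}T_k(2e^{-x}-1)]\le Ck^{2n+4}$ for $k\ge1$. Summing over $k\ge N$ with $l$ large proves the first estimate.

The coefficients of $T_k(2y-1)$ alternate in sign, since its zeros are positive. Their absolute values thus sum to $|T_k(-3)|\le(3+\sqrt8)^k$. Together with $|\psi_k|\le CN$, this proves the second estimate.

(b) The first two assertions are immediate. Expand the $2\pi$-periodization of $e^{\gamma x}\chi\kappa_N$ in a Fourier series and multiply by $e^{-\gamma x}$. For $x\ge0$ this gives
$$\sum_{k\in\mathbb Z}c_ke^{-(\gamma-ik)x}=(\chi\kappa_N)(x)+\sum_{m\ge1}e^{-2\pi m\gamma}(\chi\kappa_N)(x-2\pi m).$$
The last sum has $[\,\cdot\,]\le CN^{n+3}e^{-2\pi\gamma}\le CN^{-A}$.

For $|k|\ge N$, insert (3) into the definition of $c_k$ and integrate $\int\chi(x)e^{(\gamma+i\rho-ik)x}dx$ by parts. Since $|\rho-k|\ge|k|/2$, we obtain $|c_k|\le C_lNe^{2\gamma}|k|^{-l}$ for every $l$. For these $k$ we also have $[e^{-(\gamma-ik)x}]\le C_A|k|^{n+2}$. As $e^{2\gamma}$ is a fixed power of $N+2$, taking $l$ large bounds the tail $|k|\ge N$ by $C_AN^{-A}$. ∎

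## 5. Proofs of Theorems 1 and 2

Multiplying every $d_j$ by $R^2$, and every drift by $R$, replaces $\tilde K$ by $\tilde K_{[R]}$. We call this *dilating the system by $R$*. It multiplies $\Lambda$ by at most $1+R^{-2}$.

**Proposition 11.** Let $K$ be radial and supported in $\{|x|\le1\}$, with $\|K\|_{(s)}<\infty$. For each $N\ge0$ there are a type I system with $N$ species and a type II system with $N$ pairs such that, for all $R>0$ and $0\le\theta\le2$,
$$\|K-\tilde K\|\le\frac{C\|K\|_{(s)}}{(N+1)^s},\qquad\|(K-\tilde K)_{[R]}\|_*\le\frac{C(1+R)^\theta\|K\|_{(s)}}{(N+1)^{s+\theta}}.\tag{5}$$
For type I, $\Lambda\le C(1+\|K\|)6^N$. For type II, $\Lambda$ and all of $|\alpha_j|,d_j^{\pm1},\tau_j^{-1}$ are at most $C(1+\|K\|)N^{q_0}$. The constants $C,q_0$ depend only on $n,s,D,T$.

*Proof.* For $N=0$ take $\tilde K=0$. Let $N\ge1$ and $A=s+2$. Let $\kappa$ be the image of $K$ under $x\mapsto x_1$. It is even, and $\widehat K(\xi)=\widehat\kappa(|\xi|)$. Define $\Phi_N$ on $\mathbb R^n$ by $\widehat\Phi_N=\phi(|\xi|/N)$. Then
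$$\widehat{\Phi_N*K}(\rho)=2\int_0^\infty\kappa_N(x)\cos\rho x\,dx.$$
Also, for $\operatorname{Re}\zeta>0$,
$$2\int_0^\infty e^{-\zeta x}\cos\rho x\,dx=\frac{2\zeta}{\zeta^2+\rho^2}.$$

*Type I.* The term $a_je^{-jx}$ in Lemma 10(a) transforms to $\alpha_j/(1+d_j\rho^2)=\alpha_j\widehat G_j$, with $d_j=j^{-2}$ and $\alpha_j=2a_j/j$. The bound on $\Lambda$ follows from Lemma 8, since $3+\sqrt8<6$.

*Type II.* In Lemma 10(b), for $0\le k<N$ put
$$\zeta=\gamma-ik,\qquad d_k=|\zeta|^{-2},\qquad\tau_k=\gamma/|\zeta|\in[1/N,1],\qquad\mu=d_k\rho^2.$$
Then $|\mu+d_k\zeta^2|^2=\Pi_{\tau_k}(\mu)$. For $k\ge1$, the terms with indices $\pm k$ together transform to
$$4\operatorname{Re}\frac{c_k\zeta}{\zeta^2+\rho^2}=4d_k\frac{\mu\operatorname{Re}(c_k\zeta)+\operatorname{Re}(c_k\bar\zeta)}{\Pi_{\tau_k}(\mu)}=\alpha_k\cdot\widehat G_k,$$
where $\alpha_k=4d_k\big(\operatorname{Re}(c_k\zeta),\ \operatorname{Re}(c_k\bar\zeta-c_k\zeta)\big)$. For $k=0$ use half of this vector. The polynomial bounds follow from Lemmas 8 and 10(b).

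In both cases, Lemmas 6 and 10 give
$$\|\Phi_N*K-\tilde K\|\le CN^{-s-2}\|K\|.\tag{6}$$

It remains to estimate $E=K-\Phi_N*K$. With $k=\lfloor s\rfloor+1$, put
$$K'=(-1)^k\int\Phi_{N/2}(h)\,\Delta_h^kK\,dh.$$
Then $\|K'\|\le CN^{-s}\|K\|_{(s)}$. The transform of $K-K'$ is a linear combination of the functions $\widehat\Phi_{N/2}(l\xi)\widehat K(\xi)$ with $1\le l\le k$. It is therefore supported in $\{|\xi|\le N/12\}$, where $\widehat\Phi_N=1$. Hence $E=K'-\Phi_N*K'$, and $\|E\|\le CN^{-s}\|K\|_{(s)}$.

The transform of $E_{[R]}$ vanishes for $|\xi|\le N/(12R)$. By Lemma 7, $\|E_{[R]}\|_*\le C(R/N)^\theta\|E\|$. Together with (6), this proves (5). ∎

**Proof of Theorem 1.** Apply Proposition 11 with $s=0$ and $\theta=2$ to $(K|_{\{|x|\le R\}})_{[1/R]}$, and dilate the system by $R$. Then $\|\tilde K\|\le C\|K\|$, $\Lambda\le C6^N$, and
$$\|K-\tilde K\|_*\le CR^2N^{-2}\|K\|+T|K|(\{|x|>R\}).$$
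Apply Proposition 9. ∎

**Proof of Theorem 2.** Choose $\eta>0$ with $\eta(s+2)<\min\{a-\theta,\beta\}$, and put
$$N_\ell=\big\lfloor\tfrac14(1-2^{-\eta})2^{-\eta|\ell|}N\big\rfloor.$$
Then $N_\ell\le N/4$ and $\sum_\ell N_\ell\le N/2$. Apply Proposition 11 to $K^\ell$ with $N_\ell$, dilate by $2^\ell$, and combine all the resulting species into one system. For either type there are at most $N$ species. By (5),
$$\|K-\tilde K\|_*\le CN^{-s-\theta}\sum_\ell2^{\eta(s+2)|\ell|}(1+2^\ell)^\theta\|K^\ell\|_{(s)}\le CN^{-s-\theta}.$$
In the same way $\|K-\tilde K\|\le CN^{-s}$, so $\|\tilde K\|\le C$.

Only scales with $2^{|\ell|}\le N^{1/\eta}$ have $N_\ell\ge1$. Dilation and summation over $\ell$ therefore cost at most a fixed power $N^{q_1}$ in $\Lambda$ and in the parameters. For type I this gives $\Lambda\le CN^{q_1}6^{N/4}\le C2^N$. For type II it gives the bounds $CN^q$. Apply Proposition 9. ∎

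**The examples.**

- If $K$ is radial and $\int|x|^a\,d|K|<\infty$, restriction to the unit ball and to dyadic annuli shows that $K\in\mathcal K(0,a)$.
- If $K$ and its derivatives of order $m$ are finite measures, then $\|K\|_{(m)}\le C(\|K\|+\|\nabla^mK\|)$. This covers the indicator of a ball ($m=1$) and $(1-|x|)_+$ ($m=2$). The Mexican hat of [IT1] is a linear combination of two dilates of the latter.
- For (1) with $h\in C^m$, we have $|(r\partial_r)^iY|\le Ce^{-r/2}$ for $i\le m$. Hence $|(r\partial_r)^iJ|\le Cr^{-(n-1)/2}e^{-r/2}$. A smooth dyadic partition of unity gives pieces with
$$\|K^\ell\|_{(m)}\le C\sum_{i\le m}\int_{2^{\ell-2}}^{2^\ell}|(r\partial_r)^iJ|\,r^{n-1}dr.$$
So $K\in\mathcal K(m,a)$ for all $a$.
- For $K_s$ with $s>0$ and small $h$, the points within $2k|h|$ of the unit sphere contribute $O(|h|^s)$ to $\|\Delta_h^kK_s\|$. The other points contribute at most $C|h|^k\int_{|h|}^1r^{s-1-k}dr=O(|h|^s)$. So $\|K_s\|_{(s)}<\infty$.

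## 6. Proof of Theorem 3

Let $g=\widehat K_s$. The classical formula is $g(\rho)=c_{n,s}\rho^{-\nu}J_\nu(\rho)$, where $c_{n,s}>0$, $\nu=\frac n2+s-1$ and $J_\nu$ is the Bessel function. The standard Bessel asymptotics give, with $c'>0$,
$$g(\rho)=c'\rho^{-s-(n-1)/2}\big(\cos(\rho-\tfrac{\nu\pi}2-\tfrac\pi4)+O(\rho^{-1})\big).$$
So for large $M$ there are points $\rho_0<\dots<\rho_I$ in $[M,2M]$, with $M/4\le I\le M-1$, such that
$$g(\rho_i)\text{ alternates in sign},\qquad|g(\rho_i)|\ge cM^{-s-(n-1)/2}.\tag{7}$$

**Lemma 12.** Let $E$ be a radial kernel. Let $r=Q_1/Q_2$, where $Q_1,Q_2$ are real polynomials of degree at most $M/20$ and $Q_2(\rho_i)\ne0$ for all $i$. Suppose the numbers $\widehat E(\rho_i)+r(\rho_i)$ alternate in sign and have modulus at least $\varepsilon>0$. Then
$$\|E\|\ge c_nM^{(n-1)/2}\varepsilon.$$

*Proof.* Write $E=E'+E''$, where $E'$ is the restriction to $\{|x|\le1/400\}$. The spherical mean of $e^{-ix\cdot\xi}$ is $O((|x||\xi|)^{-(n-1)/2})$. Hence $|\widehat{E''}|\le CM^{-(n-1)/2}\|E\|$ on $[M,2M]$.

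Let $k=\lceil M/20\rceil$, and let $Q$ be the Taylor polynomial at $0$, of degree less than $k$, of $\widehat{E'}(\rho)=\int\cos(\rho x_1)\,dE'$. On $[M,2M]$,
$$|\widehat{E'}-Q|\le\frac{(M/200)^k}{k!}\|E\|\le(e/10)^k\|E\|.$$
Thus $|\widehat E-Q|\le CM^{-(n-1)/2}\|E\|$ on this interval.

If this bound were less than $\varepsilon$, then $Q+r$ would alternate in sign at the $\rho_i$. So would the polynomial $(QQ_2+Q_1)Q_2$. This is impossible, because its degree is at most $3M/20<I$. ∎

The Laplace transform in time of a linear system has a rational symbol. We have information only on $[0,T]$, however, and the system may have arbitrarily unstable modes. The next lemma deals with this.

**Lemma 13.** Let $X$ be an $l\times l$ matrix, let $y,z$ be vectors, and put $m(t)=y^{\top}e^{tX}z$. If $\sigma>0$ has distance at least $1$ from the spectrum of $X$, then
$$\Big|y^\top(\sigma-X)^{-1}z-\int_0^{T/2}e^{-\sigma t}m(t)\,dt\Big|\le(C_Tl)^{2l}e^{-\sigma T/2}\sup_{[0,T]}|m|.$$

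*Proof.* Fix a Gevrey cutoff $\varphi$ with $\varphi=1$ on $(-\infty,T/2]$, $\varphi=0$ on $[T,\infty)$, and $\|\varphi^{(k)}\|_\infty\le C_T^{k+1}(k!)^2$. Let $P(\sigma)=\prod_{i=1}^l(\sigma-\lambda_i)$ be the characteristic polynomial of $X$. By the Cayley–Hamilton theorem, $P(\partial_t)m=0$.

For large $\sigma$, integration by parts gives
$$\int_0^\infty m\,P(-\partial_t)\big(e^{-\sigma t}(1-\varphi)\big)\,dt=0.$$
It follows that
$$P(\sigma)\,y^\top(\sigma-X)^{-1}z=\int_0^Tm\,P(-\partial_t)(e^{-\sigma t}\varphi)\,dt.$$
Both sides extend to entire functions of $\sigma$, so the identity holds for every $\sigma$ outside the spectrum. Dividing by $P(\sigma)$,
$$y^\top(\sigma-X)^{-1}z=\int_0^Te^{-\sigma t}m(t)\prod_{i=1}^l\Big(1-\frac{\partial_t}{\sigma-\lambda_i}\Big)\varphi(t)\,dt.$$
The product applied to $\varphi$ equals $1$ on $[0,T/2]$. On $[T/2,T]$ its modulus is at most $2^l\max_{k\le l}\|\varphi^{(k)}\|_\infty$. ∎

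**Proof of part 1.** Let $\mathcal E_0$ be the supremum in the statement. We may assume $\mathcal E_0\le1$. Put $f_1=f_u(0,0)$ and $f_2=f_v(0,0)\ne0$.

*Step 1: linearization.* Replace $u_0$ by $\epsilon u_0$ and divide the solutions by $\epsilon$. The nonlinearities become $\epsilon^{-1}f(\epsilon\,\cdot)$ and $\epsilon^{-1}F(\epsilon\,\cdot)$. Their Lipschitz constants are unchanged, and they converge locally uniformly to the linearizations as $\epsilon\to0$. By Gronwall's inequality, the rescaled solutions converge uniformly on $[0,T]\times\mathbb R^n$ to those of the linearized problems. These therefore satisfy the same error bound, by Fatou's lemma when $p=1$.

The difference of the linearized solutions is $E_t*u_0$, where $E_t$ is the radial kernel with
$$\widehat E_t(\rho)=e^{t(f_1-D\rho^2+f_2g(\rho))}-m(t,\rho).$$
Here
$$m(t,\rho)=\mathbf e_0^\top e^{tX(\rho)}\widehat W(\rho),\qquad X(\rho)=F'(0)-\rho^2\mathbf D,$$
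and $\mathbf e_0$ selects the component $U_0$. For $p=1$ and $p=\infty$, the norm of convolution with a measure, tested on $C_c^\infty$, is its total variation. Hence $\|E_t\|\le\mathcal E_0$ for $t\le T$. In particular $|m(t,\rho)|\le C$ for $t\le T$, with $C$ independent of the system.

*Step 2: a Laplace transform.* Put $M=C_0N$, where $C_0\ge160$ is a large constant depending only on $n,s,D,T,f$. The matrices $X(\rho_i)$ have at most $2NM$ eigenvalues in total. The real numbers within distance $1$ of these form a set of measure at most $4NM<M^2$. Choose $\sigma\in[M^2,2M^2]$ outside this set. Define
$$E=\int_0^{T/2}e^{-\sigma t}E_t\,dt,\qquad\omega(\rho)=\sigma+D\rho^2-f_1,$$
$$r(\rho)=\mathbf e_0^\top(\sigma-X(\rho))^{-1}\widehat W(\rho)-\frac1{\omega(\rho)}.$$
Then $\|E\|\le\mathcal E_0/M^2$. By Cramer's rule, $r$ is a quotient of real polynomials in $\rho$ of degree at most $4N+4\le M/20$. Its denominator does not vanish at the $\rho_i$.

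*Step 3: alternation.* Apply Lemma 13 with $l=N+1\le M$. For large $C_0$ we have $(C_TM)^{2M}e^{-M^2T/2}\le e^{-M^2T/4}$. So at each $\rho_i$,
$$\widehat E+r=\frac1{\omega-f_2g}-\frac1\omega+O(e^{-M^2T/4})=\frac{f_2g}{\omega(\omega-f_2g)}+O(e^{-M^2T/4}).$$
Both $\omega$ and $\omega-f_2g$ are positive and comparable to $M^2$. By (7), for large $C_0$ these numbers alternate in sign and have modulus at least $cM^{-4-s-(n-1)/2}$. Lemma 12 gives
$$\mathcal E_0M^{-2}\ge\|E\|\ge cM^{-4-s}.$$
Hence $\mathcal E_0\ge cN^{-s-2}$. ∎

**Proof of part 2.** Let $E=K_s-\tilde K$, and let $\tilde g$ be the Fourier transform of $\tilde K$. With at most $N$ species, $\tilde g$ is a rational function of $\rho$ of degree at most $2N$. Since $\widehat E+\tilde g=g$, Lemma 12 with $M=C_0N$ and (7) give $\|E\|\ge cN^{-s}$.

For type I, put $\Sigma=\sum_j|\alpha_j|$ and $M=C_0\log(2+\Sigma)$. The function $\tilde g(\rho)=\sum_j\alpha_j/(1+d_j\rho^2)$ is analytic and bounded by $\Sigma$ on the sector $|\arg\rho|\le\pi/4$. This sector contains the disc $|\rho-3M/2|\le M$. Let $r$ be the Taylor polynomial of $\tilde g$ at $3M/2$ of degree less than $\lceil M/20\rceil$. For large $C_0$, Cauchy's estimates give
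$$|\tilde g-r|\le2\Sigma\,2^{-M/20}\le2\cdot2^{-M/40}\quad\text{on }[M,2M].$$
For large $C_0$ this is less than half the lower bound in (7). So Lemma 12 applies to $\widehat E+r=g+(r-\tilde g)$ and gives $\|E\|\ge cM^{-s}$. ∎

**Remark.** Step 1 applies to any kernel $K$. If $f_2\ne0$ and systems (2) approximate (NP) arbitrarily well, then $e^{tf_2\widehat K}$ is a pointwise limit of radial functions for each $t\le T$. So $K$ is radial. Theorem 4 therefore needs some term, such as drift, that breaks isotropy.

## 7. Proof of Theorem 4

First let $K$ be supported in $\{|x|\le1\}$. We construct a system with $\|\tilde K\|\le C\|K\|$, $\Lambda\le C(1+\|K\|)6^M$, and
$$\|H_t*(K-\tilde K)\|\le C\|K\|\Big(\min\{1,(M^2t)^{-3/2}\}+M^{-2}+M^{-2}t^{-1/2}\Big)\qquad(t>0).\tag{8}$$

Split $K$ into $n$ pieces according to which coordinate has the largest modulus, and treat each piece separately. We may thus assume that $K$ is carried by points $x=y(1,z)$ with $|y|\le1$ and $z\in[-1,1]^{n-1}$. Put $z=0$ when $x=0$.

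*Step 1: reduction to lines.* Divide $[-1,1]^{n-1}$ into cubes of side $2/M$ and use tensor-product quadratic interpolation on each. There are $(2M+1)^{n-1}$ nodes $z_\nu$. The nodal functions $\lambda_\nu$ satisfy $\sum_\nu|\lambda_\nu|\le C$. For $n=1$ there is one node, and $\lambda_\nu=1$.

Put $\omega_\nu=(1,z_\nu)$. Let $\kappa^\nu$ be the image of the measure $\lambda_\nu(z)K$ under $x\mapsto y$. Then $\sum_\nu\|\kappa^\nu\|\le C\|K\|$. With $\kappa^\nu_M$ as in (3), define a kernel $K'$ by
$$\int\psi\,dK'=\sum_\nu\int_{\mathbb R}\psi(y\omega_\nu)\,\kappa_M^\nu(y)\,dy.$$
Then $\|K'\|\le C\|K\|$.

The interpolation reproduces quadratic polynomials in $z$. The mollifier $\check\phi$ has mass $1$ and vanishing first and second moments. Taylor's theorem, first in $z$ and then in $y$, therefore gives
$$\Big|\int\psi\,d(K-K')\Big|\le CM^{-3}\|K\|\,\|\nabla^3\psi\|_\infty.$$
Taking $\psi=H_t*\psi_0$ with $\|\psi_0\|_\infty\le1$, we obtain
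$$\|H_t*(K-K')\|\le C\|K\|\min\{1,(M^2t)^{-3/2}\}.$$

*Step 2: exponential sums on each ray.* Apply Lemma 10(a) to $\kappa^\nu$ and to its reflection. This gives sums $P_\nu^\pm(y)=\sum_{j=1}^Ma^\pm_{\nu j}e^{-jy}$ with
$$[\kappa_M^\nu(\pm\,\cdot)-P_\nu^\pm]\le CM^{-2}\|\kappa^\nu\|.$$
In particular, $\int_0^\infty(1+y)|P_\nu^\pm|\,dy\le C\|\kappa^\nu\|$. Define
$$K''=\sum_{\nu,\pm}\int_0^\infty P_\nu^\pm(y)\,H_0(\cdot\mp y\omega_\nu)\,dy,\qquad
\tilde K=\sum_{\nu,\pm}\int_0^\infty P_\nu^\pm(y)\,H_{y/M^4}(\cdot\mp y\omega_\nu)\,dy.$$
Then $\|K'-K''\|\le CM^{-2}\|K\|$ and $\|\tilde K\|\le C\|K\|$. Since $\|H_{t+t'}-H_t\|\le C\sqrt{t'/t}$, we also have
$$\|H_t*(K''-\tilde K)\|\le CM^{-2}t^{-1/2}\|K\|.$$
This proves (8).

*Step 3: the system.* In the term containing $e^{-jy}$, substitute $t=jy$. Lemma 8 shows that $\tilde K$ is the effective kernel of the type III system with parameters
$$\alpha=a_{\nu j}^\pm/j,\qquad d=1/(jM^4),\qquad b=\pm\omega_\nu/j.$$
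The $n$ pieces together use at most $2nM(2M+1)^{n-1}$ species. By Lemmas 8 and 10(a), $\Lambda$ is at most $(1+\|K\|)(3+\sqrt8)^M$ times a polynomial in $M$. Hence $\Lambda\le C(1+\|K\|)6^M$.

For general $K$, apply this construction to $(K|_{\{|x|\le R\}})_{[1/R]}$ and dilate the system by $R$. Since $\|H_t*E_{[R]}\|=\|H_{t/R^2}*E\|$, integrating (8) gives
$$\|K-\tilde K\|_*\le CR^2M^{-2}\|K\|+T|K|(\{|x|>R\}).$$
Proposition 9 completes the proof. ∎
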